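\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb,enumerate,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[Nonlocal equations with measurable exponents]{Sharp regularity thresholds for nonlocal equations with measurable exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the fractional $p(\cdot,\cdot)$-energy of order $s$ in $\R^n$ with $p(x,y)=M(\bar p(x),\bar p(y))$, where $M$ is a homogeneous mean and $\bar p$ is bounded and merely measurable. We determine the critical value of $\inf\bar p$ above which minimizers are locally H\"older continuous and below which they can be discontinuous. It equals $1$ for the maximum and $\min\{n/s,(n-1)/(1-s)\}$ for the arithmetic mean. For every mean that does not agree with one of these two near the diagonal, it equals Morrey's exponent $n/s$. The regularity results need no continuity of $\bar p$ and no smallness of its oscillation. They contain the known H\"older regularity for log-H\"older exponents.
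\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the continuity of minimizers of
\begin{equation}\label{eq:F}
\mathcal F(u)=\iint_{\mathcal C_\Omega}\frac{|u(x)-u(y)|^{p(x,y)}}{p(x,y)|x-y|^{n+sp(x,y)}}\dd y\dd x,\qquad \mathcal C_\Omega=\R^{2n}\setminus(\Omega^c\times\Omega^c),
\end{equation}
when the exponent is not continuous. Here $n\ge1$, $s\in(0,1)$, $\Omega\subset\R^n$ is bounded and open, and $p$ is a symmetric measurable function with values in $[p_-,p_+]\subset(1,\infty)$. The local model is Zhikov's functional \cite{Zhi86}
\begin{equation}\label{eq:Floc}
\int_\Omega\frac{|Du|^{\bar p(x)}}{\bar p(x)}\dd x .
\end{equation}

We call a measurable $u:\R^n\to\R$ a \emph{minimizer} if $\mathcal F(u)<\infty$ and $\mathcal F(u)\le\mathcal F(v)$ whenever $v=u$ outside $\Omega$. Minimizers are weak solutions, in the sense of Section~\ref{sec:prelim}, of
\begin{equation}\label{eq:EL}
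\mathrm{P.V.}\int_{\R^n}\frac{|u(x)-u(y)|^{p(x,y)-2}(u(x)-u(y))}{|x-y|^{n+sp(x,y)}}\dd y=0\quad\text{in }\Omega .
\end{equation}
We use the customary tail condition, which every bounded function satisfies:
\begin{equation}\label{eq:tail}
\esssup_{x\in\Omega}\int_{\R^n}\frac{|u(y)|^{p(x,y)-1}}{(1+|y|)^{n+sp(x,y)}}\dd y<\infty .
\end{equation}

We first recall what is known. Minimizers of \eqref{eq:Floc} are locally bounded if $\bar p$ is continuous, and H\"older continuous if $\bar p$ is log-H\"older continuous \cite{Alk97,FZ99}. See \cite{ABD26} for a recent approach through a Muckenhoupt condition. Regularity fails for general measurable exponents, already for an exponent with two values in the plane \cite{Zhi86,Zhi97,BDS20}. For \eqref{eq:EL}, Chaker and Kim \cite{CK21} proved local boundedness for continuous $p$. They obtained H\"older continuity under a log-H\"older condition near the diagonal and a second condition away from it. Ok \cite{Ok23} needed only the first of these conditions, and allowed a variable order. In both papers the continuity of $p$ serves to compare the problem, on a small ball, with one of constant exponent.

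To pass from \eqref{eq:Floc} to \eqref{eq:F}, one has to assign an exponent to each pair of points. The natural way is to average.

\begin{definition}
A \emph{mean} is a continuous symmetric function $M:(0,\infty)^2\to(0,\infty)$ such that $\min\{a,b\}\le M(a,b)\le\max\{a,b\}$ and $M(\lambda a,\lambda b)=\lambda M(a,b)$ for $\lambda>0$. We call $M$ \emph{ordinary} if there is no interval $(1,t_0)$ on which $M(1,t)\equiv t$ or $M(1,t)\equiv(1+t)/2$.
\end{definition}

\begin{remark}
The minimum and the geometric, harmonic, quadratic and logarithmic means are ordinary. So is $(1-\theta)\max+\theta\min$ for $\theta\in(0,1]\setminus\{1/2\}$. If $M(1,\cdot)$ is real analytic on $(1,\infty)$, then $M$ is the maximum, the arithmetic mean, or ordinary. Any mean that is not ordinary agrees with the maximum or the arithmetic mean on $[p_-,p_+]^2$ once $p_+/p_-$ is close to $1$.
\end{remark}

For log-H\"older continuous $\bar p$, the choice of the mean has no effect on H\"older regularity. Our main result shows that it is decisive for measurable $\bar p$.

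\begin{theorem}\label{thm:main}
Let $1<p_-<p_+<\infty$. Let $M$ be one of the means listed below, and set
\[
p_M=\begin{cases}
1&\text{if $M$ is the maximum},\\[1mm]
\min\Big\{\dfrac ns,\dfrac{n-1}{1-s}\Big\}&\text{if $M$ is the arithmetic mean},\\[3mm]
\dfrac ns&\text{if $M$ is ordinary}.
\end{cases}
\]
Consider \eqref{eq:F} with $p(x,y)=M(\bar p(x),\bar p(y))$, where $\bar p:\R^n\to[p_-,p_+]$.
\begin{enumerate}[(i)]
\item If $p_->p_M$, there is $\alpha=\alpha(n,s,p_-,p_+)>0$ such that, for every measurable $\bar p$, every minimizer satisfying \eqref{eq:tail} belongs to $C^\alpha_{\mathrm{loc}}(\Omega)$.
\item If $p_-<p_M$, there are a ball $\Omega$, a measurable $\bar p$ with at most five values, and a bounded minimizer, no representative of which is continuous at the center of $\Omega$.
\end{enumerate}
\end{theorem}

For $p_->n/s$, continuity follows from Morrey's embedding alone. So the maximum and the arithmetic mean are, near the diagonal, the only means for which minimality can give continuity beyond this range. For the maximum there is no restriction at all, and \eqref{eq:tail} holds automatically (Remark~\ref{rem:tail}). For the arithmetic mean in the plane, every $p_->1/(1-s)$ is admissible. Both statements are in contrast with the local theory. We do not decide the endpoint $p_-=p_M$.

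Part (i) is stable under log-H\"older perturbations, and it needs no structure of $p$ outside $\Omega\times\Omega$.

\begin{theorem}\label{thm:reg}
Let $M$ be the maximum, or let $M$ be the arithmetic mean and $(1-s)p_->n-1$. Suppose that, for some measurable $\bar p:\Omega\to[p_-,p_+]$ and some $L\ge0$,
\begin{equation}\label{eq:log}
|p(x,y)-M(\bar p(x),\bar p(y))|\le\frac{L}{\log(1/|x-y|)}\quad\text{for }x,y\in\Omega,\ 0<|x-y|\le\tfrac12 .
\end{equation}
Then every weak solution of \eqref{eq:EL} satisfying \eqref{eq:tail} is locally bounded and belongs to $C^\alpha_{\mathrm{loc}}(\Omega)$, where $\alpha=\alpha(n,s,p_-,p_+,L)>0$.
\end{theorem}

The log-H\"older conditions of \cite{CK21,Ok23} imply \eqref{eq:log} locally, with $M=\max$ and $\bar p(x)=p(x,x)$. We prove Theorem~\ref{thm:reg} for a wider class of operators, which includes those of the H\"older theorem in \cite{Ok23}; see Theorems~\ref{thm:bounded} and~\ref{thm:Holder}.

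On a ball of radius $r$ a measurable exponent acts like the weight $r^{-s\bar p(x)}$, whose doubling constant is not controlled. Our De Giorgi iteration therefore uses no Sobolev inequality. We test with a truncation of $u$ relative to a barrier. The pairs $(x,y)$ that contribute with the wrong sign then have both points in nearby level sets, or can be absorbed, and this alone makes the recursion superlinear. For the arithmetic mean the barrier is constant across the spheres near which the weight concentrates. This is where $(1-s)p_->n-1$ is used. Finally, we reduce the oscillation only at scales where the average of the weight sets a record, and we show that these scales have positive density.

Several ingredients have precedents. Truncation relative to a barrier and the positive mixed term in the energy estimate come from Caffarelli, Chan and Vasseur \cite{CCV11}; see also Cozzi \cite{Coz17}. Playing this term against the tail is close to Silvestre's argument \cite{Sil06}. Radial cut-off functions adapted to a coefficient were used by Bella and Sch\"affner \cite{BS21}. The count of good scales is a form of Pliss' lemma \cite{Pli72}. Our counterexamples follow Zhikov's idea of two regions of high exponent that meet at a point, and one of them uses hole filling.

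For non-variational operators whose order or exponent is frozen at the base point, H\"older estimates without continuity assumptions appear in \cite{Sil06,Lin16}. Other nonlocal regularity results concern double phase problems \cite{DP19,BOS22}, degenerate weights \cite{BDOR24} and Orlicz growth \cite{Sch26}. For the nonlocal Lavrentiev phenomenon see \cite{Bal23,DJM26}. A discontinuous harmonic function for a symmetric jump process of variable order was constructed in \cite{BBCK09}.

\subsection*{Outline}
Section~\ref{sec:prelim} introduces the class of operators and the cut-off function. Section~\ref{sec:iteration} contains the iteration lemma. We use it for local boundedness in Section~\ref{sec:bounded}, and for Theorems~\ref{thm:reg} and~\ref{thm:main}(i) in Section~\ref{sec:Holder}. Theorem~\ref{thm:main}(ii) is proved in Section~\ref{sec:counter}.

\section{Preliminaries}\label{sec:prelim}

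\subsection{Structure conditions and weak solutions}

Let $K:\R^n\times\R^n\times\R\to\R$ and $g:\Omega\times(0,1]\times(0,\infty)\to(0,\infty)$ be Borel functions. We assume that $K(x,y,t)$ is symmetric in $(x,y)$, odd in $t$, and nonnegative for $t>0$. Let $\Lambda\ge1$ and $\sigma\in(0,1)$. We distinguish two cases:
\begin{align*}
&\text{\emph{sum case:}}&&G(x,y,r,t)=g(x,r,t)+g(y,r,t),&&\beta>0;\\
&\text{\emph{product case:}}&&G(x,y,r,t)=\big(g(x,r,t)g(y,r,t)\big)^{1/2},&&\beta>n-1.
\end{align*}
We fix $\gamma\in(0,1)$ such that $\beta-\gamma$ satisfies the same strict inequality as $\beta$. The following conditions are in force up to the end of Section~\ref{sec:Holder}.
\begin{enumerate}
\item[(K1)] Each of the functions $f=K(x,y,\cdot)$ and $f=g(x,r,\cdot)$ satisfies
\[
\Lambda^{-1}\lambda^{p_--1}f(t)\le f(\lambda t)\le\Lambda\lambda^{p_+-1}f(t)\quad\text{for }\lambda\ge1,\ t>0 .
\]
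\item[(K2)] We have $\Lambda^{-1}\le g(x,1,1)\le\Lambda$ and, for $\lambda\ge1$,
\[
g(x,r/\lambda,t)\ge\Lambda^{-1}\lambda^\sigma g(x,r,t),\qquad g(x,r/\lambda,t/\lambda)\le\Lambda\lambda^{1-\beta}g(x,r,t).
\]
\item[(K3)] For every $N\ge1$ there is $\Lambda_N$ such that, for $x,y\in\Omega$ with $0<r=|x-y|\le1/2$,
\begin{align*}
K(x,y,t)&\le\Lambda_NG(x,y,r,t)&&\text{if }r\le t\le r^{-N},\\
K(x,y,t)&\ge\Lambda_N^{-1}G(x,y,r,t)&&\text{if }r^\sigma\le t\le r^{-N}.
\end{align*}
\end{enumerate}
The \emph{data} are $n,p_\pm,\sigma,\beta,\Lambda,\Lambda_1$. Conditions (K1) and (K2) give
\begin{equation}\label{eq:gr}
g(x,r/\lambda,t)\le\Lambda^2\lambda^{p_+}g(x,r,t)\quad\text{for }\lambda\ge1 .
\end{equation}
So $g$ changes by a bounded factor when $r$ and $t$ do. The function $G$ inherits all these scaling inequalities. We put
\[
\mathcal E(u)=\iint_{\mathcal C_\Omega}(u(x)-u(y))K(x,y,u(x)-u(y))\frac{\dd y\dd x}{|x-y|^n}.
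\]

\begin{definition}
A \emph{test function} is a bounded measurable $\varphi$ with compact support in $\Omega$ and $\mathcal E(\varphi)<\infty$. A measurable $u:\R^n\to\R$ is a \emph{weak solution} if $\mathcal E(u)<\infty$ and
\begin{equation}\label{eq:weak}
\iint_{\{\varphi(x)>\varphi(y)\}}(\varphi(x)-\varphi(y))K(x,y,u(x)-u(y))\frac{\dd y\dd x}{|x-y|^n}=0
\end{equation}
for all test functions. It has \emph{finite tail} if there are $T,\ell>0$ such that
\begin{equation}\label{eq:T}
\int_{\R^n\setminus B_r(x)}K(x,y,1+|u(y)|)\frac{\dd y}{|x-y|^n}\le Tr^{-\ell}\quad\text{for a.e. }x\in\Omega\text{ and all }r\in(0,1].
\end{equation}
\end{definition}

By symmetry, the integral in \eqref{eq:weak} is half of the usual one over $\R^{2n}$. It converges absolutely, since (K1) gives $\tau f(t)\le tf(t)+\Lambda\tau f(\tau)$ for $t,\tau>0$. Equation \eqref{eq:EL} corresponds to
\begin{equation}\label{eq:model}
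K(x,y,t)=|t|^{p(x,y)-2}t\,|x-y|^{-sp(x,y)} .
\end{equation}
Differentiating $\mathcal F(u+t\varphi)$ at $t=0$ shows that minimizers are weak solutions.

\begin{lemma}\label{lem:model}
Under the assumptions of Theorem~\ref{thm:reg}, the kernel \eqref{eq:model} satisfies \textup{(K1)--(K3)}, and \eqref{eq:tail} implies \eqref{eq:T}.
\end{lemma}

\begin{proof}
Take $g(x,r,t)=t^{-1}(t/r^s)^{\bar p(x)}$, $\sigma=s$ and $\beta=(1-s)p_-$. Then (K1) and (K2) hold with $\Lambda=1$. If $r=|x-y|\le t\le r^{-N}$, then $|\log(t/r^s)|\le(N+1)\log(1/r)$. By \eqref{eq:log}, $K$ agrees with $t^{-1}(t/r^s)^{M(\bar p(x),\bar p(y))}$ up to the factor $e^{(N+1)L}$. For the arithmetic mean, this is $G$ in the product case. For the maximum, it is one of the two summands of $G$, and it is the larger one when $t\ge r^s$. Finally, $1+|y|\le C|x-y|/r$ for $x\in\Omega$ and $|x-y|\ge r$. This gives \eqref{eq:T} with $\ell=n+sp_+$.
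\end{proof}

The same proof allows a measurable coefficient between two positive constants. It also covers the variable order of \cite{Ok23}, with $s(x,x)$ in place of $s$ in $g$. Another example of the sum case is $g(x,r,t)=\Phi(x,t/r^s)/t$, where $\Phi$ is a generalized Orlicz function, merely measurable in $x$, with $\Phi(x,1)\approx1$ and $p_-\le t\,\partial_t\Phi/\Phi\le p_+$.

\begin{remark}\label{rem:tail}
If $p(x,y)=\max\{\bar p(x),\bar p(y)\}$, then $\mathcal F(u)<\infty$ implies \eqref{eq:tail}. Indeed, let $U(y)=|u(y)|(1+|y|)^{-s}$. By Fubini's theorem, for a.e.\ $z\in\Omega$ the function $U^{p(z,\cdot)}$ is integrable against the finite measure $(1+|y|)^{-n-s}\dd y$. Choose such a $z$ with $\bar p(z)\ge\esssup_\Omega\bar p-1$. Then $U^{p(x,\cdot)-1}\le1+U^{p(z,\cdot)}$ for a.e.\ $x\in\Omega$.
\end{remark}

\subsection{A cut-off function adapted to a weight}

\begin{lemma}\label{lem:cutoff}
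Let $0\le W\in L^1(B_R)$. There is a $1$-Lipschitz function $\zeta:\R^n\to[0,R/2]$, with $\zeta\ge R/4$ in $B_{R/4}$ and $\zeta=0$ outside $B_{3R/4}$, such that for all $x\in\R^n$, $r>0$ and $a>n-1$,
\begin{equation}\label{eq:cutoff}
\int_{B_R\cap B_r(x)\cap\{\zeta\ne\zeta(x)\}}\Big(\frac{|x-y|}r\Big)^{a-n}W(y)\dd y\le C(n,a)\frac rR\|W\|_{L^1(B_R)} .
\end{equation}
\end{lemma}

\begin{proof}
Let the ball be centered at $0$, and let $\nu$ be the image of $W\dd y$ under $y\mapsto|y|$. By the weak type $(1,1)$ maximal inequality on the line, the set
\[
\mathcal G=\big\{t\in(R/4,3R/4):\ \nu([t-h,t+h])\le C_0h\|W\|_{L^1}/R\ \text{ for all }h>0\big\}
\]
has measure at least $R/4$ for an absolute constant $C_0$. Put $\zeta(x)=|\mathcal G\cap(|x|,\infty)|$. If $\zeta$ is not constant on $B_h(x)$, then some $t\in\mathcal G$ lies within distance $h$ of $|x|$. In that case the integral of $W$ over $B_R\cap B_h(x)$ is at most $2C_0h\|W\|_{L^1}/R$. We use this for $h=2^{-k}r$, $k\ge0$, and sum the series $\sum_k2^{-k(a-n+1)}$.
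\end{proof}

\section{Iteration lemma}\label{sec:iteration}

In the applications of the next lemma, $m$ comes from the positive term in the energy estimate, and $b$ collects the pairs that have the wrong sign.

\begin{lemma}\label{lem:iteration}
For $\gamma\in(0,1)$ and $A\ge1$ there is $\varepsilon=\varepsilon(n,\gamma,A)>0$ with the following property. Let $X\subset\R^n$ have positive measure, let $m\in L^1(X)$ be positive, and let $\mathrm d\mu=m\dd x$. Let $v:X\to\R$ and $b,\rho:X\times X\to[0,\infty)$ be measurable. Assume that:
\begin{enumerate}[(i)]
\item wherever $b(x,y)>0$, we have $0<v(x)-v(y)\le\rho$ and $b\le\varepsilon\rho^{-n-1}m(x)m(y)/\mu(X)$;
\item $\iint_{E\times E}\rho^{1-\gamma}b\dd y\dd x\le A\mu(E)$ for all measurable $E\subset X$;
\item for every $k\in[2,3)$, the function $\varphi=(\min\{v,3\}-k)_+$ satisfies
\[
\int_X\varphi\dd\mu\le\iint_{X\times X}(\varphi(x)-\varphi(y))\,b(x,y)\dd y\dd x .
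\]
\end{enumerate}
Then $v\le3$ a.e.\ in $X$.
\end{lemma}

\begin{proof}
Dividing $m$ and $b$ by $\mu(X)$, we may assume $\mu(X)=1$. For $j\ge0$ let $k_j=3-2^{-j}$ and $X_j=\{v>k_j\}$, and let $X_{-1}=X$. Put
\[
Y_j=\mu(X_j),\qquad\theta=\frac{\gamma}{n+\gamma},\qquad Q=\max\{2^{n+2},2^{1/\theta}\}.
\]
It suffices to prove $Y_j\le Q^{-j}$ for all $j$. This is clear for $j=-1,0$. Assume it up to some $j\ge0$, and use (iii) with $k=k_j$. Where $b>0$, we have $0\le\varphi(x)-\varphi(y)\le\min\{\varphi(x),\rho\}$. In particular, only $x\in X_j$ contributes.

If $y\in X_{i-1}\setminus X_i$ with $0\le i<j$, then $\rho\ge k_j-k_i\ge2^{-i-1}$. By (i), these pairs contribute at most
\[
\varepsilon\sum_{i=0}^{j-1}2^{(i+1)(n+1)}Y_{i-1}\int_X\varphi\dd\mu\le\varepsilon2^{n+2}Q\int_X\varphi\dd\mu\le\frac12\int_X\varphi\dd\mu
\]
if $\varepsilon$ is small. The other pairs lie in $X_{j-1}\times X_{j-1}$. Since $\rho b=(\rho^{1-\gamma}b)^{1-\theta}(\rho^{n+1}b)^\theta$, H\"older's inequality bounds their contribution by
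\[
\iint_{X_{j-1}\times X_{j-1}}\rho b\le(AY_{j-1})^{1-\theta}(\varepsilon Y_{j-1}^2)^\theta\le A\varepsilon^\theta Y_{j-1}^{1+\theta}.
\]
As $\varphi\ge2^{-j-1}$ on $X_{j+1}$, we obtain, for small $\varepsilon$,
\[
Y_{j+1}\le2^{j+2}A\varepsilon^\theta Q^{-(j-1)(1+\theta)}=4A\varepsilon^\theta Q^{2+\theta}(2Q^{-\theta})^j\,Q^{-j-1}\le Q^{-j-1}.\qedhere
\]
\end{proof}

\section{Local boundedness}\label{sec:bounded}

\begin{theorem}\label{thm:bounded}
Under \textup{(K1)--(K3)}, every weak solution with finite tail belongs to $L^\infty_{\mathrm{loc}}(\Omega)$.
\end{theorem}

\begin{proof}
Fix $B_{2R_0}\Subset\Omega$ with $R_0\le1/8$. Since $-u$ is also a solution, it suffices to bound $u$ from above in a concentric ball $B_{R/4}$, where $R\le R_0$ will be chosen small. In this proof, constants may depend on $u$ and $R_0$, but not on $R$ or on the level $k$.

\emph{Step 1: integrability.} Let $h=g$ in the sum case, and $h(x,r,t)=(t^{p_--1}g(x,r,t))^{1/2}$ in the product case. For $t\ge1$ we have $g\ge ct^{p_--1}$, and hence
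\begin{equation}\label{eq:h}
ct^{p_--1}\le h(x,r,t)\le CG(x,y,r,t)\le Ct^{1-p_-}h(x,r,t)h(y,r,t).
\end{equation}
For $x,y\in B_{2R_0}$ and $t\ge1$ we have $K(x,y,t)\ge c$. So $\mathcal E(u)<\infty$ implies $u\in L^1(B_{2R_0})$. We claim that
\[
W:=|u|\,h(\cdot,1,|u|)\mathbf 1_{\{|u|\ge1\}}\in L^1(B_{R_0}).
\]
Let $x\in B_{R_0}$ with $t=|u(x)|$ large, and let $r=t^{-1/(2n)}$. By Chebyshev's inequality, $|u(y)|\le t/2$ on at least half of $B_r(x)$. For such $y$, (K1), (K3) with $N=2n$, and \eqref{eq:h} give $K(x,y,|u(x)-u(y)|)\ge c\,h(x,1,t)$. So the inner integral in $\mathcal E(u)$ is at least $cW(x)$. Since $W$ is bounded where $u$ is bounded, the claim follows.

\emph{Step 2: the test function.} Fix $N$ such that both $N$ and $N(p_--1)$ exceed $n+\ell+p_++1$. Let $\zeta$ be given by Lemma~\ref{lem:cutoff} for $W$ and $B_R$, and put
\[
\psi=\zeta^{-N},\qquad v=\zeta^Nu_+,\qquad X=\{v>1\},\qquad m(x)=h(x,\zeta(x),\psi(x)).
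\]
On $X$ we have $u>\psi\ge1$. By \eqref{eq:gr} and \eqref{eq:h},
\begin{equation}\label{eq:m}
c\,\zeta^{-N(p_--1)}\le m\le C\zeta^{-p_+}W/u\le CRW\quad\text{on }X .
\end{equation}
Choose $\vartheta=\vartheta(N)\in(0,1/2]$ with $|(1\pm\vartheta t)^{-N}-1|\le t/3$ for $t\in[0,1]$. For $x\in X$ let $\rho(x,y)=|x-y|/(\vartheta\zeta(x))$. If $\rho<1$, then $\zeta(y)/\zeta(x)\in[1/2,3/2]$ and $|\psi(y)/\psi(x)-1|\le\rho/3$. Therefore
\begin{equation}\label{eq:identity}
v(x)-v(y)+\frac{u_+(y)-u_+(x)}{\psi(x)}=v(y)\Big(\frac{\psi(y)}{\psi(x)}-1\Big)\le\rho\quad\text{if }\rho<1\text{ and }v(y)<3 .
\end{equation}

Let $\varphi=(\min\{v,3\}-k)_+$ with $k\in[2,3)$. If $\varphi(x)>\varphi(y)$, then $v(x)>2$ and $v(y)<\min\{v(x),3\}$. Hence $\varphi(x)-\varphi(y)\le|u(x)-u(y)|+\min\{1,\rho\}$. For $\rho<1$, conditions (K3), (K2) and \eqref{eq:gr} give $K(x,y,\rho)\le C\rho^{\beta-1}\zeta(x)^{-p_+}$. With \eqref{eq:T}, we find for a.e.\ $x\in X$ that
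\[
\int_{\R^n}\min\{1,\rho\}K(x,y,\min\{1,\rho\})\frac{\dd y}{|x-y|^n}\le C\zeta(x)^{-p_+}+C\zeta(x)^{-\ell}\le Cu(x).
\]
Thus $\mathcal E(\varphi)<\infty$, and $\varphi$ is a test function.

\emph{Step 3: the energy estimate.} Let $\varphi(x)>0$. The set $B_R\cap\{u>\psi(x)\}$ has measure at most $C\zeta(x)^N$. So, for small $R$, we have $u(y)\le\psi(x)$ on at least half of the ball $\{y:\rho<1\}$. For these $y$ we have $v(y)\le3/2$, $\varphi(y)=0$ and $u(x)-u(y)\ge\psi(x)$. Since $1\le\psi(x)\le|x-y|^{-N}$, (K3) and \eqref{eq:h} give $K(x,y,u(x)-u(y))\ge c\,m(x)$. The positive part of the integrand in \eqref{eq:weak} therefore contributes at least $c\int\varphi\dd\mu$, where $\mathrm d\mu=m\dd x$.

The negative part comes from pairs with $u(y)>u(x)>0$. By \eqref{eq:T} and \eqref{eq:m}, those with $\rho\ge1$ contribute at most $C\int\varphi\zeta^{-\ell}\dd x\le CR\int\varphi\dd\mu$. This is absorbed for small $R$. Those with $\rho<1$ have $v(y)>1$ by \eqref{eq:identity}, so they belong to
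\[
\mathcal N=\big\{(x,y)\in X\times X:\ \rho<1,\ u(y)>u(x),\ v(y)<\min\{v(x),3\}\big\}.
\]
Hence Lemma~\ref{lem:iteration}(iii) holds with $b=CK(x,y,u(y)-u(x))|x-y|^{-n}\mathbf 1_{\mathcal N}$.

\emph{Step 4: iteration.} On $\mathcal N$ we have $\zeta(x)\ne\zeta(y)$. Moreover, \eqref{eq:identity} gives $0<v(x)-v(y)\le\rho$ and $u(y)-u(x)\le\rho\psi(x)$. As $|x-y|\le\rho\psi(x)\le|x-y|^{-N}$, conditions (K1)--(K3) yield
\begin{equation}\label{eq:b1}
b\le C\rho^{\beta-1-n}\zeta(x)^{-n}G(x,y,\zeta(x),\psi(x))\le C\rho^{\beta-1-n}m(x)m(y).
\end{equation}
In the last step we used \eqref{eq:h}, $\zeta(y)\approx\zeta(x)$ and $\zeta^{-n}\psi^{1-p_-}\le1$. So condition (i) holds with $\varepsilon=C\mu(X)\le CR$.

In the sum case, $G(x,y,\zeta(x),\psi(x))\le C(m(x)+m(y))$. The integral of $\rho^{\beta-\gamma-n}\zeta(x)^{-n}\mathbf 1_{\{\rho<1\}}$ in either variable is bounded, so (ii) follows from the first bound in \eqref{eq:b1}. In the product case, (ii) follows from the second bound in \eqref{eq:b1}, from $m(y)\le CW(y)$, and from \eqref{eq:cutoff} with $a=\beta-\gamma$ and $r=\vartheta\zeta(x)$. In both cases $A$ does not depend on $R$.

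For small $R$, Lemma~\ref{lem:iteration} gives $v\le3$ a.e., which is trivially true if $|X|=0$. Thus $u\le3(4/R)^N$ a.e.\ in $B_{R/4}$.
\end{proof}

\section{H\"older estimate}\label{sec:Holder}

\begin{theorem}\label{thm:Holder}
Under \textup{(K1)--(K3)}, every weak solution with finite tail belongs to $C^\alpha_{\mathrm{loc}}(\Omega)$, where $\alpha>0$ depends only on the data.
\end{theorem}

We begin with a growth lemma. Let $\kappa=1$ in the sum case and $\kappa=1/2$ in the product case. Given a ball $B_r$ and a height $H$, put
\[
w=g(\cdot,r,H)^\kappa,\qquad\bar w=\fint_{B_r}w,\qquad m(x)=\fint_{B_r}G(x,y,r,H)\dd y,\qquad\mathrm d\mu=m\dd x .
\]
Thus $m=w+\bar w$ in the sum case and $m=w\bar w$ in the product case. In both cases
\begin{equation}\label{eq:Gm}
\frac{G(x,y,r,H)}{|B_r|}\le\frac{2m(x)m(y)}{\mu(B_r)} .
\end{equation}

\begin{lemma}\label{lem:growth}
For every $D\ge1$ there is $\delta\in(0,1)$, depending only on $D$ and the data, with the following property. Let $B_r\Subset\Omega$, $r\le1/4$ and $(2r)^\sigma\le H\le(2r)^{-1}$. Let $u$ be a weak solution with finite tail whose values in $B_r$ lie a.e.\ in a closed interval $I$ of length $H$. Assume that $\int_{B_r}w\le D\int_{B_{r/4}}w$ and
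\begin{equation}\label{eq:growthtail}
\int_{\R^n\setminus B_r}K\big(x,y,H+\delta^{-1}\dist(u(y),I)\big)\frac{\dd y}{|x-y|^n}\le Dm(x)\quad\text{for a.e. }x\in B_{3r/4}.
\end{equation}
Then the essential oscillation of $u$ in $B_{r/4}$ is at most $(1-\delta)H$.
\end{lemma}

\begin{proof}
Constants depend only on $D$ and the data. We may assume $I=[0,H]$.

\emph{Step 1: the energy estimate.} Let $\zeta$ be given by Lemma~\ref{lem:cutoff} for $w$ and $B_r$. For $\eta\in[\delta,1/32]$ and $k\in[2,3)$ define, in $B_r$,
\[
v=\frac{16\zeta}r-\frac u{\eta H},\qquad\varphi=(\min\{v,3\}-k)_+,\qquad\rho(x,y)=\frac{16|x-y|}r ,
\]
and extend $\varphi$ by zero. If $\varphi(x)>0$, then $x\in B_{3r/4}$ and $u(x)<6\eta H$. The function $\varphi$ is a test function, by $\mathcal E(u)<\infty$, by \eqref{eq:T}, and by the bound $K(x,y,|x-y|)\le C|x-y|^{\beta-1}$ in $B_r\times B_r$.

Let $\tau\in[12\eta,1]$, and put
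\[
E_\tau=B_r\cap\{u\ge\tau H\},\qquad m_\tau(x)=\frac1{|B_r|}\int_{E_\tau}G(x,y,r,H)\dd y .
\]
If $\varphi(x)>0$ and $y\in E_\tau$, then $\varphi(y)=0$ and $u(y)-u(x)\ge\tau H/2$. By (K1)--(K3), the pairs with $u(y)>u(x)$ contribute at least $c\tau^{p_+-1}\int\varphi m_\tau\dd x$ to \eqref{eq:weak} in absolute value.

Now consider the pairs with $u(y)<u(x)$. If $y\notin B_r$, then $u(x)-u(y)\le6\eta(H+\delta^{-1}\dist(u(y),I))$. By \eqref{eq:growthtail}, these pairs contribute at most $C\eta^{p_--1}\int\varphi\dd\mu$. The others belong to
\[
\mathcal N=\{(x,y)\in B_r\times B_r:\ u(y)<u(x),\ v(y)<v(x)\}.
\]
With $b=K(x,y,u(x)-u(y))|x-y|^{-n}\mathbf 1_{\mathcal N}$, we have shown that
\begin{equation}\label{eq:energy}
c\tau^{p_+-1}\int_{B_r}\varphi m_\tau\dd x\le C\eta^{p_--1}\int_{B_r}\varphi\dd\mu+\iint(\varphi(x)-\varphi(y))\,b\dd y\dd x .
\end{equation}
On $\mathcal N$ we have
\[
\big(v(x)-v(y)\big)+\frac{u(x)-u(y)}{\eta H}=\frac{16}r(\zeta(x)-\zeta(y))\le\rho ,
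\]
and both terms on the left are positive. So $\zeta(x)\ne\zeta(y)$, $v(x)-v(y)\le\rho$, and $u(x)-u(y)\le32\eta t$, where $t=H|x-y|/(2r)$ lies in $[|x-y|,|x-y|^{-1}]$. By (K1)--(K3),
\begin{equation}\label{eq:b2}
b\le C\eta^{p_--1}\rho^{\beta-1-n}\,\frac{G(x,y,r,H)}{|B_r|}\,\mathbf 1_{\{\zeta(x)\ne\zeta(y)\}} .
\end{equation}
We integrate this directly in the sum case, and by means of \eqref{eq:cutoff} in the product case. The result is
\begin{equation}\label{eq:b3}
\iint_{E\times E}\rho^{1-\gamma}b\le C\eta^{p_--1}\mu(E)\quad\text{for all measurable }E\subset B_r .
\end{equation}

\emph{Step 2: the choice of $\tau$.} We claim that, after replacing $u$ by $H-u$ if necessary, $m_\tau\ge m/(2D)$ for some $\tau$ depending only on $D$ and the data. In the product case, we arrange that $E_{1/2}$ carries at least half of $\int_{B_r}w$, and take $\tau=1/2$.

In the sum case, we arrange that $|E_{1/2}|\ge|B_r|/2$, so that $m_{1/2}\ge w/2$. Use \eqref{eq:energy} with $\tau=1/2$ and $k=2$. Then $\varphi=1$ on $B_{r/4}\cap\{u<\eta H\}$. By \eqref{eq:b3}, $\rho\le32$ and the doubling assumption,
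\[
\int_{B_{r/4}\cap\{u<\eta H\}}w\le C\eta^{p_--1}\mu(B_r)\le C\eta^{p_--1}\int_{B_{r/4}}w .
\]
Fix $\eta=\eta_1$ so that the last factor $C\eta_1^{p_--1}$ is at most $1/2$, and require $\delta\le\eta_1$. Then $\int_{E_{\eta_1}}w\ge(2D)^{-1}\int_{B_r}w$ and $|E_{\eta_1}|\ge|B_r|/2$. The claim holds with $\tau=\eta_1$.

\emph{Step 3: iteration.} Use \eqref{eq:energy} with this $\tau$ and with $\eta=\delta\le\tau/32$. For small $\delta$ the first term on the right is absorbed. This gives Lemma~\ref{lem:iteration}(iii) for $X=B_r$ and a constant multiple of $b$. Condition (ii) is \eqref{eq:b3}. Condition (i) holds with $\varepsilon=C\delta^{p_--1}$, by \eqref{eq:b2} and \eqref{eq:Gm}. Hence $v\le3$ a.e.\ for small $\delta$. Since $16\zeta/r\ge4$ in $B_{r/4}$, we get $u\ge\delta H$ there.
\end{proof}

The assumptions of the lemma may fail at many scales. We now find enough scales at which they hold.

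\begin{proof}[Proof of Theorem~\ref{thm:Holder}]
Let $\Omega'\Subset\Omega''\Subset\Omega$. By Theorem~\ref{thm:bounded}, $\omega_0=1+2\|u\|_{L^\infty(\Omega'')}$ is finite. Fix $R\le\min\{1/(4\omega_0),\dist(\Omega',\partial\Omega'')\}$. For $x_0\in\Omega'$ write $r_j=4^{-j}R$ and $B^j=B_{r_j}(x_0)$. Constants $c,C,C_1$ depend only on the data. The constant $C_*$ may also depend on $u$ and $R$, but not on $x_0$ or $j$. Put
\[
\epsilon=\frac\sigma8,\qquad\alpha_0=\frac\sigma{16p_+}.
\]
Let $\delta$ be given by Lemma~\ref{lem:growth} for a constant $D$ found below. The estimates that determine $D$ hold uniformly in $\delta\in(0,1)$.

We construct nested closed intervals $I_j$ of length $\omega_j$ such that $u\in I_j$ a.e.\ in $B^j$ and $\omega_{j+1}\in\{\omega_j,4^{-\delta\alpha_0}\omega_j\}$. We start with $I_0=[-\omega_0/2,\omega_0/2]$. For any such sequence, $(2r_j)^\sigma\le\omega_j\le(2r_j)^{-1}$. Define
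\[
w_j=g(\cdot,r_j,\omega_j)^\kappa,\qquad T_j=\fint_{B^{j+1}}w_j .
\]
By (K1), (K2) and \eqref{eq:gr}, for $i\le j$ and some $C_1\ge2$,
\begin{equation}\label{eq:wj}
c\le w_0\le C_*,\qquad w_j\ge c\,4^{2\epsilon(j-i)}w_i,\qquad w_{j+1}\le Cw_j,\qquad T_{j+1}\le C_1T_j .
\end{equation}
Call $j\ge1$ a \emph{record} if $4^{-\epsilon j}T_j\ge4^{-\epsilon i}T_i$ for all $i<j$. This depends only on $\omega_0,\dots,\omega_j$.

\emph{Step 1: the growth lemma applies at large records.} Let $j$ be a record, and let $m$ be the function associated with $B^j$ and $H=\omega_j$. For $1\le i\le j$,
\[
\fint_{B^i}w_i\le CT_{i-1}\le C4^{-\epsilon(j-i)}T_j .
\]
The case $i=j$ is the doubling assumption of Lemma~\ref{lem:growth}. Using also $T_j\le4^n\fint_{B^j}w_j$ and \eqref{eq:wj}, we get in both cases
\begin{equation}\label{eq:record}
\fint_{B^i}G(x,y,r_i,\omega_i)\dd y\le C4^{-\epsilon(j-i)}m(x).
\end{equation}
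Let $x\in B_{3r_j/4}(x_0)$ and $y\in B^i\setminus B^{i+1}$ with $1\le i<j$. Then $r_i/16\le|x-y|\le2r_i$, and Bernoulli's inequality gives
\[
\omega_j+\delta^{-1}\dist(u(y),I_j)\le\omega_j+\delta^{-1}(\omega_i-\omega_j)\le\omega_j(\omega_i/\omega_j)^{1/\delta}\le4^{\alpha_0(j-i)}\omega_i .
\]
By (K1) and (K3), the integrand in \eqref{eq:growthtail} is at most $C4^{\epsilon(j-i)/2}r_i^{-n}G(x,y,r_i,\omega_i)$ on this annulus. By \eqref{eq:record}, all annuli together contribute at most $Cm(x)$. The region $\R^n\setminus B^1$ contributes at most $C_*$, by \eqref{eq:T}. Since $m\ge c4^{2\epsilon j}$, this is at most $m(x)$ for $j\ge j_0$, where $j_0$ does not depend on $x_0$. So Lemma~\ref{lem:growth} applies, with $D$ depending only on the data.

If $j\ge j_0$ is a record, we can therefore choose $I_{j+1}\subset I_j$ of length $4^{-\delta\alpha_0}\omega_j\ge(1-\delta)\omega_j$. For all other $j$ we put $I_{j+1}=I_j$.

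\emph{Step 2: counting records.} Let $S_j=\max_{i\le j}4^{-\epsilon i}T_i$. If $j$ is not a record, then $S_j=S_{j-1}$. If it is, then $S_j\le C_1S_{j-1}$. By \eqref{eq:wj}, $S_0\le C_*$ and $S_j\ge c4^{\epsilon j}$. Hence $\{1,\dots,j\}$ contains at least $\vartheta j-C_*$ records, where $\vartheta=\epsilon\log4/\log C_1$. It follows that
\[
\osc_{B^j}u\le\omega_j\le C_*4^{-\delta\alpha_0\vartheta j}
\]
for all $j$ and all $x_0\in\Omega'$. This proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:reg} and~\ref{thm:main}\textup{(i)}]
Theorem~\ref{thm:reg} follows from Lemma~\ref{lem:model} and Theorems~\ref{thm:bounded} and~\ref{thm:Holder}. It leaves only the case $p_->n/s$ of Theorem~\ref{thm:main}(i). In that case choose $s'\in(n/p_-,s)$. Since $t^{p_-}\le1+t^{p(x,y)}$,
\[
\frac{|u(x)-u(y)|^{p_-}}{|x-y|^{n+s'p_-}}\le\Big(1+\frac{|u(x)-u(y)|^{p(x,y)}}{|x-y|^{sp(x,y)}}\Big)|x-y|^{(s-s')p_--n}.
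\]
So $u\in W^{s',p_-}(B)$ for every ball $B\subset\Omega$. This space embeds into $C^{s'-n/p_-}(\overline B)$ by \cite[Theorem~8.2]{DNPV12}.
\end{proof}

\section{Discontinuous minimizers}\label{sec:counter}

We now prove Theorem~\ref{thm:main}(ii). The exponent $\bar p$ will equal $p_-$ except on two chains of balls that converge to the origin. Each chain carries its own exterior value to the origin.

Given a Lipschitz function $f:\R^n\to[-1,1]$, there is a minimizer $u$ with $u=f$ outside $\Omega$ and $|u|\le1$. Indeed, $\mathcal F(f)<\infty$, and truncation at $\pm1$ does not increase $\mathcal F$. The functional is convex and, by Fatou's lemma, lower semicontinuous on the weakly compact set $\{|u|\le1\}\subset L^2(\Omega)$.

\begin{lemma}\label{lem:compare}
Let $E$ be a union of balls $Q_i=B_{\varepsilon_i}(z_i)$, $\varepsilon_i\le1$, whose doubles are pairwise disjoint. Assume that $p\le p'$ outside $E\times E$, for a constant $p'\in[p_-,p_+]$. Let $u$ be a minimizer with $|u|\le1$. Let $F$ be a union of some of the $Q_i$ whose doubles lie in $\Omega$, and let $a\in[-1,1]$. Then
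\[
\iint_{F\times E}\frac{|u(x)-u(y)|^{p(x,y)}}{|x-y|^{n+sp(x,y)}}\le C\iint_{F\times(E\setminus F)}\frac{|a-u(y)|^{p(x,y)}}{|x-y|^{n+sp(x,y)}}+C\sum_{Q_i\subset F}\varepsilon_i^{n-sp'},
\]
where $C=C(n,s,p_-,p_+)$.
\end{lemma}

\begin{proof}
Let $\chi_i=\min\{1,(2-|x-z_i|/\varepsilon_i)_+\}$ and $\chi=\sum_{Q_i\subset F}\chi_i$. We compare $u$ with
\[
\tilde u=\max\big\{a-2(1-\chi),\ \min\{u,\ a+2(1-\chi)\}\big\}.
\]
Then $\tilde u=a$ on $F$, and $\tilde u=u$ on $E\setminus F$ and outside $\Omega$. Moreover,
\[
|\tilde u(x)-\tilde u(y)|\le\max\{|u(x)-u(y)|,\ 2|\chi(x)-\chi(y)|\}.
\]
Outside $E\times E$ we have $t^{p(x,y)}\le t^{p_-}+t^{p'}$. So the energy of these pairs increases by at most $C[\chi]_{W^{s,p_-}}^{p_-}+C[\chi]_{W^{s,p'}}^{p'}$. At most two of the differences $\chi_i(x)-\chi_i(y)$ are nonzero, so by scaling this is at most $C\sum\varepsilon_i^{n-sp'}$. The assertion follows from $\mathcal F(u)\le\mathcal F(\tilde u)$.
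\end{proof}

In both constructions, $k_0$ is a large integer, and constants do not depend on $k_0$.

\subsection{The arithmetic mean}

Let $p_-<p_M$, which forces $n\ge2$. Choose $q\in(p_-,\min\{p_+,p_M\})$ and put $p'=(p_-+q)/2$. Choose $N\ge1$ with $Ns(q-p')\ge2n$, and put
\[
\theta=n-1-(1-s)q>0,\qquad\lambda=2n-2+N(n-sq)>0 .
\]
For $k\ge1$ let $z_k=(k^{-N},0,\dots,0)$, $\varepsilon_k=2^{-N-4}k^{-N-1}$ and $Q_k=B_{\varepsilon_k}(z_k)$. Then $8\varepsilon_k\le|z_k-z_{k+1}|\le C\varepsilon_k$. Let $E$ be the union of all $Q_k$ and all $-Q_k$. Set $\bar p=q$ on $E$ and $\bar p=p_-$ elsewhere.

Let $\Omega=B_R(0)$ with $R=(|z_{k_0}|+|z_{k_0+1}|)/2$. Let $u$ be a minimizer with $|u|\le1$ and exterior datum $\max\{-1,\min\{1,x_1/R\}\}$. Thus $u=\pm1$ on $\pm Q_k$ for $k\le k_0$. Define
\[
u_k=\fint_{Q_k}u,\qquad a_k=\Big(\fint_{Q_k}\fint_{Q_{k+1}}|u(x)-u(y)|^q\Big)^{1/q},\qquad e_k=\varepsilon_k^{n-sq}a_k^q,\qquad S_k=\sum_{l\ge k}e_l .
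\]

\emph{Step 1: comparison.} For $k>k_0$ apply Lemma~\ref{lem:compare} with $F=\bigcup_{i\ge k}Q_i$. The left side is at least $cS_{k-1}$. The last sum is at most $Ck^{-\lambda}$, because $N(n-sp')\ge\lambda+2$.

Let $x\in Q_i\subset F$. If $y\in-Q_j$, or if $y\in Q_j$ with $j\le k/2$, then $|x-y|\ge c(|z_i|+|z_j|)$. Since $Nsq\ge n$,
\[
\sum_{j\ge1}\frac{\varepsilon_j^n}{(|z_i|+|z_j|)^{n+sq}}\le\sum_{j\le i}j^{Nsq-n}+i^{N(n+sq)}\sum_{j>i}j^{-n(N+1)}\le Ci^{1-n+Nsq}.
\]
Hence these pairs contribute at most $C\sum_{i\ge k}i^{-\lambda-1}\le Ck^{-\lambda}$.

There remain the balls $Q_j$ with $k/2<j<k$. For $k=k_0+1$ and $a=1$ they contribute nothing. Therefore
\begin{equation}\label{eq:start}
S_{k_0}\le Ck_0^{-\lambda}.
\end{equation}
For general $k$ we take $a=u_k$ and write $h=k-j$. We have $|z_i-z_j|\ge c(i-j)\varepsilon_k$ for $k\le i\le2k$, and $|z_i-z_j|\ge ck\varepsilon_k$ for $i>2k$. Thus
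\[
\sum_{i\ge k}\frac{|Q_i|}{|z_i-z_j|^{n+sq}}\le C\varepsilon_k^{-sq}h^{1-n-sq}.
\]
By the inequalities of Jensen and Minkowski,
\[
\fint_{Q_j}|u-u_k|^q\le\Big(\sum_{l=j}^{k-1}a_l\Big)^q\le h^{q-1}\sum_{l=j}^{k-1}a_l^q .
\]
The radii $\varepsilon_j,\dots,\varepsilon_k$ are comparable. Altogether,
\begin{equation}\label{eq:hole}
S_{k-1}\le Ck^{-\lambda}+C\sum_{1\le h<k/2}h^{-1-\theta}\sum_{l=k-h}^{k-1}e_l .
\end{equation}

\emph{Step 2: hole filling.} Let $J\ge k_0$, and average \eqref{eq:hole} over $2J<k\le4J$. Only indices $l>J$ occur, each at most $h$ times for fixed $h$. Hence
\[
S_{4J}\le CJ^{-\lambda}+\Big(\frac CJ\sum_{h\le2J}h^{-\theta}\Big)S_J .
\]
Since $\theta>0$, the bracket is at most $4^{-\lambda}/2$ if $k_0$ is large. With \eqref{eq:start}, induction gives $S_J\le CJ^{-\lambda}$ for $J=4^ik_0$, $i\ge0$. For these $J$,
\[
\sum_{l=J}^{4J-1}a_l\le C\big(J^{q-1}J^{(N+1)(n-sq)}S_J\big)^{1/q}\le CJ^{-\theta/q}.
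\]
As $|u_{l+1}-u_l|\le a_l$ and $u_{k_0}=1$, we get $|u_k-1|\le Ck_0^{-\theta/q}\le1/2$ for all $k$ if $k_0$ is large. In the same way, the averages of $u$ over the balls $-Q_k$ are at most $-1/2$. So no representative of $u$ is continuous at $0$. This proves Theorem~\ref{thm:main}(ii) for the arithmetic mean.\qed

\subsection{Ordinary means}

Here each chain alternates between two exponents. We use indices $i=(k,\mu)$ and $j=(l,\nu)$, where $\mu,\nu\in\{0,1\}$ label the chains. The next lemma is where the two exceptional means are excluded.

\begin{lemma}\label{lem:mean}
Let $M$ be ordinary and $q,\epsilon>0$. There are numbers $p_i>0$ and $\phi_i$, $i\in\{0,1\}^2$, with $|p_i-q|<\epsilon$ and $|\phi_i-q/2|<\epsilon$, such that $\Psi_{ij}=M(p_i,p_j)-\phi_i-\phi_j$ has the following properties:
\begin{enumerate}[(a)]
\item $\Psi_{ij}\le0$ for all $i,j$, with equality if $k\ne l$ and $\mu=\nu$;
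\item $\Psi_{ij}<0$ if $k=l$ and $\mu\ne\nu$;
\item either $\Psi_{ij}<0$ whenever $\mu\ne\nu$, or $\phi_{(k,0)}<\phi_{(k,1)}$ for both values of $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
By homogeneity we may assume $q=1$. Let $J$ be a small open interval around $1$, and let $D(a,b)=M(a,b)-(a+b)/2$. Then $|D(a,b)|\le|a-b|/2$. Writing $\phi_i=p_i/2+\xi_i$, we have $\Psi_{ij}=D(p_i,p_j)-\xi_i-\xi_j$.

\emph{Case 1: $D(a,b)<0$ for some $a,b\in J$.} Take $p_{(k,0)}=a$, $p_{(k,1)}=b$ and all $\xi_i=0$.

\emph{Case 2: $D\ge0$ on $J^2$, and $D(a,c)>D(a,b)+D(b,c)$ for some $a,b,c\in J$.} Take $p_{(0,0)}=a$, $p_{(1,0)}=c$, $p_{(k,1)}=b$ and $\xi_{(k,1)}=0$. Choose $\xi_{(0,0)}>D(a,b)$ and $\xi_{(1,0)}>D(b,c)$ with sum $D(a,c)$.

\emph{Case 3: $D$ is nonnegative and satisfies the triangle inequality on $J$.} By homogeneity,
\[
\frac{D(1,t^m)}{t^m-1}\le\frac{D(1,t)}{t-1}\quad\text{if }t>1,\ m\in\mathbb N,\ t^m\in J .
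\]
Let $t\downarrow1$ and $t^m\to T\in J$, $T>1$. We find that $D(1,T)/(T-1)\le\liminf_{t\downarrow1}D(1,t)/(t-1)$. So the limit $d=\lim_{t\downarrow1}D(1,t)/(t-1)$ exists. It is positive, since otherwise $M$ would be the arithmetic mean near the diagonal.

There are $t=1+h>1$ arbitrarily close to $1$ with
\begin{equation}\label{eq:notmax}
M(1,t^2)\ne M(t,t^2).
\end{equation}
Otherwise $M(1,t^2)/t^2=M(1,t)/t$ for all $t>1$ near $1$. Taking repeated square roots would then give $M(1,t)=t$ for these $t$.

For such a $t$ we use the exponents $\{1,t\}$ for $k=0$ and $\{t^2,t^3\}$ for $k=1$. Among these four numbers, $D(a,b)=d|a-b|+o(h)$ as $h\to0$. Start with $\xi(a)=d\,|a-1-3h/2|$. Then $\Psi\le-dh+o(h)$ for two exponents, equal or not, with the same $k$. The $2\times2$ matrix of the values of $\Psi$ for $k\ne l$ is $o(h)$. Its alternating sum is
\[
\Delta=M(1,t^2)+M(t,t^3)-M(1,t^3)-M(t,t^2).
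\]
Two such matrices with the same alternating sum differ by row and column constants. So, after changing the four values of $\xi$ by $o(h)$, the matrix equals $0$ on one diagonal and $-|\Delta|/2$ on the other. For small $h$, the values of $\Psi$ with $k=l$ stay negative.

If $\Delta\ne0$, we label the exponents so that the zero diagonal corresponds to $\mu=\nu$. Then the first alternative in (c) holds. If $\Delta=0$, the whole matrix vanishes. Then $\phi(t)-\phi(1)=M(t,t^2)-M(1,t^2)\ne0$ by \eqref{eq:notmax}, and $\phi(t^3)-\phi(t^2)=(\frac12+d)h+o(h)\ne0$. We label each pair in increasing order of $\phi$, and the second alternative holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)} for ordinary means]
Let $p_-<n/s$. Since $M$ is ordinary, there is $q\in(p_-,\min\{p_+,n/s\})$ with $M(p_-,q)<q$. Fix $p'\in(M(p_-,q),q)$ and put $\tau=s(q-p')/4$. Take $p_i,\phi_i$ from Lemma~\ref{lem:mean}, with $\epsilon$ small compared with $\tau$, and so small that $p_i\in[p_-,p_+]$ and $M(p_-,p_i)\le p'$. Extend them $2$-periodically in $k$. Put
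\[
\alpha_i=n+\tau+s(\phi_i-q/2),\qquad\Gamma_i=sq-\tau+s(\phi_i-q/2),\qquad\bar\Gamma_k=\tfrac12(\Gamma_{(k,0)}+\Gamma_{(k,1)}).
\]
Then $sq/2\le\Gamma_i\le sq<n<\alpha_i$ and
\begin{equation}\label{eq:split}
n+sM(p_i,p_j)=\Gamma_i+\alpha_j+s\Psi_{ij}.
\end{equation}

Let $\eta\in(0,1)$ be a small constant, fixed in Step~1. For $i=(k,\mu)$ with $k\ge k_0$, define the ball $Q_i=B_{\varepsilon_i}(z_i)$ by
\[
L_i=k^2+\eta k\mu,\qquad z_i=(e^{-L_i},0,\dots,0),\qquad|Q_i|=\exp\big(-\alpha_iL_i-\bar\Gamma_{k+1}\eta k\mu\big).
\]
For large $k_0$, the numbers $|z_i|$ differ by factors of at least $8$, and $\varepsilon_i\le|z_i|/8$. So the doubled balls are disjoint, and $|x-y|\approx\max\{|z_i|,|z_j|\}$ for $x\in Q_i$, $y\in Q_j$, $i\ne j$. Set $\bar p=p_i$ on $Q_i$ and $\bar p=p_-$ elsewhere. Let $\Omega=B_R(0)$ with $R=|z_{(k_0,1)}|/2$. Let $u$ be a minimizer with $|u|\le1$ whose Lipschitz exterior datum equals $(-1)^\mu$ on $Q_{(k_0,\mu)}$.

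\emph{Step 1: each ball interacts mainly with its predecessor.} Let $i=(k,\mu)$ with $k>k_0$, and let $i^*=(k-1,\mu)$. For $j=(l,\nu)\ne i$ put
\[
A_{ij}=|Q_j|\exp\big((n+sM(p_i,p_j))\min\{L_i,L_j\}\big).
\]
This is comparable to $\int_{Q_j}|x-y|^{-n-sp(x,y)}\dd y$ for $x\in Q_i$. By \eqref{eq:split},
\begin{align*}
\log A_{ij}&=\Gamma_il^2+(\Gamma_i-\bar\Gamma_{l+1})\eta l\nu+s\Psi_{ij}L_j&&\text{if }l<k,\\
\log A_{ij}&\le\Gamma_ik^2+s\Psi_{ij}k^2-n(l^2-k^2)+C\eta k&&\text{if }l\ge k .
\end{align*}
Since $\Psi\le0$ and $\Psi_{ii^*}=0$, we obtain, with $C$ independent of $\eta$,
\[
\log\frac{A_{ij}}{A_{ii^*}}\le\begin{cases}
-\Gamma_i(2k-3)+C\eta k&\text{if }l\le k-2,\\
-\frac s2(\phi_{(k,1)}-\phi_{(k,0)})\eta(k-1)+s\Psi_{ij}(k-1)^2&\text{if }j=(k-1,1-\mu),\\
s\Psi_{ij}k^2+Ck&\text{if }j=(k,1-\mu),\\
2sqk-2nk(l-k)+C\eta k&\text{if }l\ge k+1 .
\end{cases}
\]
Fix $\eta$ with $C\eta\le\min\{sq/2,\,n-sq\}$. We use Lemma~\ref{lem:mean}(c) in the second line and Lemma~\ref{lem:mean}(b) in the third. Summing over $j$ gives
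\begin{equation}\label{eq:parent}
\sum_{j\ne i,i^*}A_{ij}\le Ce^{-ck}A_{ii^*}.
\end{equation}

Let $P_i=|Q_i|A_{ii^*}$. From the definitions,
\begin{align*}
\log P_i&=-(n-sq+2\tau+O(\epsilon))k^2+O(k),\\
\log\varepsilon_i^{n-sp_i}&\ge-(n-sq+\tau+O(\epsilon))k^2+O(k),\\
\log\varepsilon_i^{n-sp'}&\le-(n-sq+4\tau)k^2 .
\end{align*}
Hence, for small $\epsilon$ and large $k_0$,
\begin{equation}\label{eq:order}
\varepsilon_i^{n-sp'}\le e^{-k}P_i,\qquad P_i\le e^{-k}\varepsilon_i^{n-sp_i}.
\end{equation}

\emph{Step 2: the exterior values reach the origin.} Put $u_i=\fint_{Q_i}u$ and $o_i=\fint_{Q_i}|u-u_i|$. Apply Lemma~\ref{lem:compare} with $F=Q_i$ and $a=u_{i^*}$. On the left we keep $Q_i\times Q_i$ and $Q_i\times Q_{i^*}$ and use Jensen's inequality. On the right we use $|u|\le1$, \eqref{eq:parent} and \eqref{eq:order}. This gives
\[
\varepsilon_i^{n-sp_i}o_i^{p_i}+P_i|u_i-u_{i^*}|^{M(p_i,p_{i^*})}\le CP_i\big(o_{i^*}+e^{-ck}\big).
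\]
Since $o_{i^*}\le2$, the first term and \eqref{eq:order} show that $o_i\le Ce^{-k/p_+}$. The same bound holds for $k=k_0$, where $o_i=0$. The second term now gives $|u_i-u_{i^*}|\le Ce^{-ck}$. Summing along each chain, we get
\[
|u_{(k,\mu)}-(-1)^\mu|\le Ce^{-ck_0}\le\tfrac12\quad\text{for all }k\ge k_0
\]
if $k_0$ is large. Both chains converge to $0$, so no representative of $u$ is continuous there.
\end{proof}

\end{document}
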